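\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hl}{\hat\ell}
\DeclareMathOperator{\osc}{osc}

\title{Velocity of sound in a radially confined Bose-Einstein condensate
in an optical lattice at arbitrary density and lattice depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the sound velocity of a radially trapped condensate in a
one-dimensional optical lattice through the solutions of two uncoupled
ordinary differential equations, one for the trap and one for the lattice.
No factorization of the wavefunction is assumed. We prove that the relative
deviation from three-dimensional Gross-Pitaevskii theory is at most of
order $(\hbar\omega_\perp/E_R)^2$, with a constant independent of both the
density and the lattice depth. The formula covers the 1D mean-field regime,
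the radial crossover, and all the higher densities at which interactions
deform and finally screen the lattice.
\end{abstract}

Sound in a Bose-Einstein condensate loaded in a one-dimensional (1D)
optical lattice has been investigated for more than two decades
\cite{kps,machholm,kmps,tz,ms,liang}, and its velocity now serves to
measure the superfluid fraction \cite{chauveau,tao}. In Gross-Pitaevskii
(GP) theory it obeys
\begin{equation}
c^2=\frac{N}{m^*}\,\frac{\partial\mu}{\partial N},
\label{sound}
\end{equation}
with $N$ the population of a well and $m^*$ the effective mass. In a radial
trap, $\mu(N)$ and $m^*$ come from a nonseparable 3D problem. Kr\"amer,
Menotti and Modugno \cite{kmm} reduced it to two 1D problems by factorizing
the wavefunction, and confirmed the result numerically across the radial
crossover. Their ansatz requires that interactions leave the axial profile
unchanged; otherwise they expected a 3D calculation to be necessary. The
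local density approximation \cite{kmps} lifts this restriction, but only in
the radial Thomas-Fermi (TF) limit. Effective axial equations
\cite{npse,mmd} are derived for slowly varying axial potentials. The
rigorous reductions of Aftalion and Helffer \cite{ah} concern the ground
state energy, when the reduced energy lies far below the gap in the
eliminated direction. We know of no reduction that is accurate at all
densities, or that comes with an error bound for $c$.

Here we obtain a formula with both properties. All chemical potentials are
measured from the bottom of the single-particle band of the lattice. Let
$n(\lambda)$ and $m^*(\lambda)$ be the mean density and the effective mass
at chemical potential $\lambda$ in the lattice \emph{without the trap}. Let
$\Lambda(r)$ be the mean field, that is the coupling constant $g$ times the
density, at chemical potential $\mu$ in the trap \emph{without the
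lattice}. Define
\begin{equation}
\begin{aligned}
N_\circ&=d\int d^2r\;n(\Lambda)\,\frac{\partial\Lambda}{\partial\mu},
\qquad
c_\circ^2=\frac{N_\circ}{m_\circ^*}\,\frac{\partial\mu}{\partial N_\circ},\\
\frac1{m_\circ^*}&=\frac1{m^*(0)}+\frac d{N_\circ}\int d^2r\;n(\Lambda)
\left[\frac1{m^*(\Lambda)}-\frac1{m^*(0)}\right].
\end{aligned}
\label{model}
\end{equation}
The lattice is $sE_R\sin^2(\pi z/d)$, with $E_R=\hbar^2\pi^2/2md^2$, and
the trap is $m\omega_\perp^2r^2/2$. We prove that \emph{there are absolute
constants $C,\epsilon_0>0$ such that
\begin{equation}
\Big|\frac{c_\circ}{c}-1\Big|+\Big|\frac{N_\circ}{N}-1\Big|
+\Big|\frac{m^*_\circ}{m^*}-1\Big|\le C\epsilon,\qquad
\epsilon=\Big(\frac{\hbar\omega_\perp}{E_R}\Big)^{2}
\frac{\ln^3(2+s)}{\sqrt{1+s}},
\label{main}
\end{equation}
for all $g>0$, $s\ge0$ and $\mu>\hbar\omega_\perp$, provided
$\epsilon\le\epsilon_0$. The bound on $c_\circ/c$ also holds if the
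velocities are compared at equal atom number.} The factor depending on $s$
is bounded, and $\mu>\hbar\omega_\perp$ covers every $N>0$. Thus the only
small parameter is $\hbar\omega_\perp/E_R$.

We take $E_s=E_R\sqrt{1+s}/\ln(2+s)$ as the unit of energy and
$\hbar/\sqrt{2mE_s}$ as the unit of length. The radial coordinate is
replaced by the value $t\ge0$ of the trapping potential. With
$\omega=\hbar\omega_\perp/E_s$ and $u^2$ equal to $g$ times the density,
the ground state satisfies
\begin{equation}
(T+H+t-\mu)u+u^3=0,\qquad T=-\omega^2\partial_t\,t\,\partial_t,\qquad
H=-\partial_z^2+V .
\label{gp}
\end{equation}
By symmetry $z$ runs over half a period $[0,b]$, with Neumann conditions.
The potential $V$ is nondecreasing, and the lowest eigenvalue of $H$ is
zero. Putting $v=\sqrt{1+s}\,\ln(2+s)$, we have $|V|\le v$,
$1\lesssim b^2\lesssim v$ and $\epsilon=v\omega^2$. The symbols $\lesssim$,
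$\asymp$, $O$ and $C$ involve constants independent of $s$, $\mu$ and
$\omega$. We write $\av{\cdot}$ for the mean over $z$, $\osc$ for the
maximum minus the minimum over $z$, and $\int$ without limits for
$\int_0^\infty dt$.

We use the following standard properties of repulsive GP ground states.
They are positive, unique and smooth in $\mu$. They are nonincreasing in
$t$ and decay, with all derivatives, at any exponential rate below
$1/\omega$. They lie above every decaying subsolution and below every
positive supersolution, by the comparison argument of \cite{bo}.

Up to a common constant factor, $N=\int\av{u^2}$. Taylor and Zaremba
\cite[Eq.~(58)]{tz} derived (\ref{sound}) for this geometry from the
Bogoliubov equations, $m^*$ being the lowest-band mass of the linear
operator $T+H+t+u^2$. Second-order perturbation theory in the
quasimomentum puts their result in the familiar variational form
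\begin{equation}
mc^2=\frac S\chi,\qquad \chi=\frac{\partial N}{\partial\mu},\qquad
S=\frac{mN}{m^*}=\min_\Theta\int\av{u^2(\Theta_z^2+\omega^2t\,\Theta_t^2)},
\label{S}
\end{equation}
where $\Theta=0$ at $z=0$ and $\Theta=b$ at $z=b$. The positive operator
$\mathcal L=T+H+t-\mu+3u^2$ satisfies $\mathcal Lu_\mu=u$,
$\mathcal Lu=2u^3$ and $\mathcal Lu_t=\omega^2u_{tt}-u$. The Schwarz
inequality gives $\chi\ge2(\int\av{uy})^2/\int\av{y\mathcal Ly}$ for any
$y$. Choose $y=u$ and $y=u_t$, and note that $\int\av{u^4}\le\nu N$ with
$\nu=\mu-\omega$. This yields
\begin{equation}
\chi\ge N/\nu,\qquad \chi\ge\av{u^2}\big|_{t=0}.
\label{chilow}
\end{equation}

The derivation of (\ref{main}) has six steps. We analyse (i) the lattice
alone, (ii) the trap alone and (iii) the 3D ground state. We then estimate
(iv) the equation of state and (v) the effective mass, and treat (vi) the
highest densities separately.

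\medskip
(i) For the lattice alone, let $\phi>0$ solve $H\phi+\phi^3=\lambda\phi$,
and set
\[
\rho=\phi^2,\quad \varphi=\frac{\phi}{\sqrt\lambda},\quad
h=\partial_\lambda\ln\phi,\quad
\mathcal A=-\frac1\rho\,\partial_z\rho\,\partial_z,\quad
J(z)=\frac1{\rho(z)}\int_z^b\rho\,dz'.
\]
Then $n=\av\rho$, and $n_s=nm/m^*(\lambda)$ is Leggett's expression
$\av{1/\rho}^{-1}$ \cite{leggett}. We shall show that
\begin{equation}
|\partial_\lambda^j\varphi|\lesssim\varphi\quad(\lambda>0),\qquad\quad
\varphi+\int_0^bJ\,dz\lesssim1\quad(\lambda\lesssim1).
\label{cell}
\end{equation}

Differentiation in $z$ gives $(H+3\rho-\lambda)\phi_z=-V'\phi\le0$, so
$\phi_z\le0$. Differentiation in $\lambda$ gives
\begin{equation}
(\mathcal A+2\rho)h=1,\qquad\text{hence}\qquad
h>0,\quad 2\av{\rho^2h}=n,\quad \partial_\lambda\av{\rho^2}=2n .
\label{h}
\end{equation}
The function $y=\rho h_z$ vanishes at both ends and obeys
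$-(y_z/\rho^2)_z+2y/\rho=(1/\rho)_z\ge0$. Hence $h_z\ge0$, and integration
of (\ref{h}) gives $h_z\le J$.

We first prove $\osc h\lesssim1$. For $s\le2$ this follows from
$J\le b\lesssim1$. For $s>2$ put $K=2\sqrt s\,E_R/\pi E_s\asymp\ln s$ and
$a=4/\sqrt K$. The inequality $\sin^2x-\sin^2y\ge\sin^2(x-y)$, valid for
$0\le y\le x\le\pi/2$, gives $V(z')-V(z)\ge K^2(z'-z)^2$ for $z'\ge z$.
Comparison with the harmonic oscillator gives $-V(0)\le\pi K/2$. Let $z_0$
be the point where $V=\lambda$, or $z_0=b$ if there is none. If $z>z_0$,
then $\phi''\ge K^2(z-z_0)^2\phi$ on $[z,b]$. Comparison with a hyperbolic
cosine, and the monotonicity of $\rho$, give
\[
J(z)\le\frac1{K(z-z_0)}\quad(z>z_0),\qquad
J(z)\le z_0-z+2a\quad(z\le z_0+a).
\]
The integral of $J$ over $z\ge z_0-2a$ is therefore
$O(a^2+K^{-1}\ln s)=O(1)$. This fixes our choice of $E_s$, and settles the
case $z_0\le2a$. If $z_0>2a$, then $\lambda-V\ge4K$ on $[z_0-a,z_0-a/2]$.
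A sine arch of height $\sqrt K$ on this interval is a subsolution, so
$\rho\ge K$ for $z\le z_0-a$. Let $\zeta$ rise linearly from 0 to 1 on
$[z_0-2a,z_0-a]$ and be constant on either side. The function
$y=3/K+\int_0^z\zeta J\,dz'$ satisfies $\mathcal Ay=\zeta-\zeta'J$, and so
$(\mathcal A+2\rho)y\ge1$. Thus $h\le y\lesssim1$.

Now let $M=\av{\rho^2}/n$. Since $H\ge0$, we have $M\le\lambda$. By
(\ref{h}), $1/2M$ is a weighted mean of $h$, so $|h-1/2M|\le C$. Then
$M'=2-Mn'/n\ge1-2CM$, which integrates to $1/M\le1/\lambda+2C$. Therefore
$\partial_\lambda\ln\varphi=h-1/2\lambda$ is bounded.

For $\lambda\lesssim1$ we have $z_0\lesssim a$, whence
$\int_0^bJ\,dz\lesssim1$ and $J(0)\lesssim a$. Also $\phi''\ge-CK\phi$, so
$\rho\asymp\rho(0)$ on an interval of length $\asymp a$. It follows that
$\rho(0)\lesssim M\le\lambda$, that is $\varphi\lesssim1$. For $s\le2$ the
same holds with $K=a=1$.

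It remains to bound $y_j=\partial_\lambda^j\varphi/\varphi$ for $j\ge2$. By
induction, the equation $H\varphi+\lambda(\varphi^3-\varphi)=0$ gives
$(\mathcal A+2\rho)y_j=O(1+\rho)$. Hence $|y_j|\lesssim1+h$, which suffices
unless $\lambda$ is small. In that case we use
$|y_z|\le J\max|\mathcal Ay|$ to get
$\osc y_j\lesssim1+\lambda\max|y_j|$. The ground state $\psi_0$ of $H$
satisfies $\av{\psi_0(\varphi^3-\varphi)}=0$. Differentiating $j$ times,
\[
\av{\psi_0\varphi(3\varphi^2-1)y_j}=O(\av{\psi_0\varphi}),
\qquad\text{while}\qquad
\av{\psi_0\varphi(3\varphi^2-1)}=2\av{\psi_0\varphi}.
\]
So $\max|y_j|\lesssim1+\osc y_j$, and (\ref{cell}) is proved.

We record some consequences. The ratios $n'/2n$ and $\tilde h=n_s'/2n_s$ are
the means of $h$ with weights $\rho$ and $1/\rho$. By monotonicity in $z$
the second is the larger, so $n_s/n$ is nondecreasing in $\lambda$. With
$\tau=m/m^*(0)\le1$ and $n_1=n_s-\tau n$, we have
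\begin{equation}
0\le n_1\le n_s,\quad 0\le n_1'\le n_s',\quad
|\rho-\lambda|\le v,\quad \lambda h\lesssim v,\quad 0\le n'\le1 .
\label{cons}
\end{equation}
The third bound follows by comparison with constants. The fourth follows
from (\ref{cell}) for $\lambda\le2v$, and from $h\le\max(1/2\rho)$
otherwise. The last follows from $\av{\rho h}\ge2\av{\rho^2h^2}$. Finally,
consider the phase $\Theta=n_s\int_0^zdz'/\rho$. Its derivative
$\Theta_\lambda=2\int_0^z(\tilde h-h)\Theta_z\,dz'$ lies between $0$ and
$2(\tilde h-\min h)\Theta$. Since $\rho\Theta\le bn_s$ and $\Theta\le b$,
\begin{equation}
\av{\rho\,\Theta_\lambda^2}\lesssim b^2\min(n_s,n_s').
\label{phase}
\end{equation}

\medskip
(ii) For the trap alone, $\Lambda=F^2$ with $(T+t-\mu)F+F^3=0$. This is the
infinite cylinder of \cite{mst}. We introduce
\begin{gather*}
\kappa=\nu/\mu,\qquad \delta=(\omega^2\mu)^{1/3},\qquad
\ell=\delta+(\mu-t)_+,\\
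\xi=\exp[-(t-\mu)_+/2\delta],\qquad \alpha=\sqrt{\kappa\ell}\,\xi .
\end{gather*}
The energy $\delta\in[\omega,\mu]$ is the known width of the surface layer
\cite{dps,gallo,karali}. The derivative $D=\partial_\mu+\partial_t$ follows
this layer as $\mu$ varies. We need bounds that hold for all
$\mu/\omega>1$, namely
\begin{equation}
F\asymp\alpha\quad(t\le\mu+\delta),\qquad
|\partial_t^iD^jF|\lesssim\frac{\alpha}{\ell^{\,i}}
\Big(\frac{\omega^2}{\kappa\ell^3}\Big)^{j}\quad(t\ge0).
\label{F}
\end{equation}
Let $T_i=T-i\omega^2\partial_t$ for $i=0,1,\dots$. This is minus the radial
Laplacian in $2i+2$ dimensions, so it obeys the maximum principle. For
$t\ge\mu+\delta$, direct calculation gives
\begin{equation}
(T_i+t-\mu)\xi\ge\tfrac14[3(t-\mu)-\delta]\,\xi\ge\tfrac12\delta\xi .
\label{tail}
\end{equation}

Consider first $F$ itself. The lowest Dirichlet eigenvalue of $T$ on
$[t,t+(\mu-t)/4]$ is at most $16\pi^2\delta^3/(\mu-t)^2$. Using a multiple
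of its eigenfunction as a subsolution, and the monotonicity of $F$, we
find $\Lambda\ge(\mu-t)/2$ for $t\le\mu-9\delta$. If $\mu\ge20\delta$, a
large multiple of $\alpha$, smoothed near $t=\mu$, is a supersolution.
Harnack's inequality on the scale $\delta$ then extends the lower bound to
$t\le\mu+\delta$. If $\mu\le20\delta$, then $\mu/\omega$ is bounded and
$\kappa\ell\asymp\nu$. The ratio $\Lambda/\nu$ is a positive continuous
function of $t/\omega$ and $\mu/\omega$, with the Gaussian limit
$2\exp(-2t/\omega)$ at $\mu=\omega$. Compactness gives $F\asymp\alpha$ for
$t\le\mu+\delta$, and (\ref{tail}) gives $F\lesssim\alpha$ beyond.

For the derivatives we construct barriers for $L_i=T_i+t-\mu+3\Lambda$.
Suppose $\delta\le1$ and put
\[
\hl=\min(\ell,1),\qquad
\sigma=\omega^2[\min(\mu,1)+\min(t,\mu)]\le2\delta^3 .
\]
A \emph{weight} $w$ is a constant times $\xi$ times a product of fixed
powers of $\ell$, $\hl$ and $\sigma$. We smooth its corners, changing it by
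a bounded factor and not at all for $t\ge\mu+\delta$, so that
$|\partial_t^kw|\lesssim w/\hl^k$ for $k\le2$. Let $\kappa_0=\kappa$ and
$\kappa_i=1$ for $i\ge1$. We claim that for each weight there is a function
$W$, smooth except for at most one concave corner, with
\begin{equation}
\kappa_iw\le W\lesssim w,\qquad L_iW\gtrsim\kappa_i\ell w .
\label{W}
\end{equation}
Indeed, let $t_1=(\mu-A\delta)_+$ with $A$ a large constant. For
$t\le\mu+\delta$ we have $|T_iw|\lesssim\delta w$, and for $t<t_1$ we have
$t-\mu+3\Lambda\ge(\mu-t)/2$. With (\ref{tail}), this gives
$L_iw\gtrsim\ell w$ outside the layer $[t_1,\mu+\delta]$, and
$L_iw\ge-C\delta w$ inside. Let $Z=F/F(t_1)$ for $t\ge t_1$ and
$Z=\exp[(t-t_1)/\delta]$ for $t<t_1$. Because
$L_iF=2\Lambda F-i\omega^2F_t\ge2\Lambda F$, we have $L_iZ\ge0$ everywhere
and $L_iZ\gtrsim\kappa\delta$ in the layer. When $i\ge1$ and
$\nu\le\omega/2$ we take instead $Z=\exp(-t/\omega)$, for which
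$L_iZ\ge\omega Z/2$. In all cases $W=\kappa_iw+Cw(\mu)Z$ satisfies
(\ref{W}) for large $C$. The upper bound holds because, for $t<\mu$, $w$
varies at most as a power of $\ell/\delta$.

Since $\partial_tT_i=T_{i+1}\partial_t$ and $DT=TD-\omega^2\partial_t^2$,
for $i+j\ge1$ we have
\begin{equation}
L_i\,\partial_t^iD^jF=-i\,\partial_t^{i-1}D^jF
+j\omega^2\partial_t^{i+2}D^{j-1}F+\dots
\label{ind}
\end{equation}
The omitted terms are products of three derivatives of $F$ of lower order.
Use induction on $j$, and for each $j$ on $i$. If $w$ is the bound claimed
in (\ref{F}), every term on the right is $O(\kappa_i\ell w)$. The maximum
principle and (\ref{W}) then prove (\ref{F}). The restriction $\delta\le1$
drops out, because the equation for $F$ and (\ref{F}) are invariant under a
common rescaling of $t$, $\mu$, $\omega$ and $\Lambda$. From (\ref{F}) we
also obtain $|\partial_t^kW|\lesssim w/\hl^k$ for $k\le2$, and
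\begin{equation}
|\Lambda-\mu+t|=|TF|/F\lesssim\omega^2(\ell+t)/\ell^2\qquad(t\le\mu).
\label{TF}
\end{equation}

\medskip
(iii) In this and the next two steps we assume $\delta\le\delta_0$, where
$\delta_0$ is a small absolute constant. The functions of step (i) are
evaluated at $\lambda=\Lambda(t)$ unless another argument is shown. We
compare the 3D ground state with $\Phi=F\varphi=\phi(\Lambda,z)$, and write
$e=u-\Phi$.

For a function $f(t)$ put $\Psi(f)=f\varphi(f^2,z)$. This increases with
$f$, and
\begin{equation}
\begin{gathered}
(T+H+t-\mu)\Psi+\Psi^3=\varphi(f^2)\,[(T+t-\mu)f+f^3]+R(f),\\
R(f)=f\,T\varphi(f^2)-2\omega^2tf_t\,\partial_t\varphi(f^2).
\end{gathered}
\label{res}
\end{equation}
Take $f_\pm=F\pm BW$, where $W$ is the barrier for $i=0$ and
$w=\alpha\sigma/\ell\hl$. If $B\delta\le1$, then
$|f_\pm|+\ell|f_\pm'|+\ell\hl|f_\pm''|\lesssim\alpha$ independently of $B$.
By (\ref{cell}),
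\[
|R(f_\pm)|/\varphi(f_\pm^2)\lesssim\kappa\alpha\xi^2\omega^2(1+t/\hl)
\lesssim\kappa\alpha\sigma/\hl\asymp\kappa\ell w .
\]
The square bracket in (\ref{res}) equals
$\pm BL_0W+O(B^2\delta\kappa\ell w)$. We choose $B$ large and then
$\delta_0$ small. Then $\Psi(f_+)$ is a supersolution and $\Psi(f_-)$ a
subsolution, so
\begin{equation}
\Psi(f_-)\le u\le\Psi(f_+),\qquad
|f_\pm^2-\Lambda|\lesssim\kappa\sigma/\hl .
\label{sand}
\end{equation}
With $\bar n=\alpha^2\av{\varphi^2}$, it follows that
\begin{equation}
|e|\lesssim\varphi\alpha\sigma/\hl^2,\qquad
\alpha^3\av{\varphi^3|e|}\lesssim\kappa\bar n\sigma/\hl .
\label{e0}
\end{equation}
The first bound uses $\partial_f\Psi\lesssim(1+f^2)\varphi$. It implies the
second where $\ell\le2$, since $\varphi\lesssim1$ there. Where $\ell>2$,
the left side of the second is at most a constant times
$\av{\Psi(f_+)^4-\Psi(f_-)^4}=2\int_{f_-^2}^{f_+^2}n\,d\lambda$, by
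(\ref{h}).

In particular $u\asymp\Phi$ for $t\le\mu$. As $\bar n$ changes by a bounded
factor over a distance $\hl/2$, (\ref{chilow}) gives
\begin{equation}
\int\bar n\asymp\int n(\Lambda)\asymp N\le\nu\chi,\qquad
\hl(0)\bar n(0)\lesssim N,\qquad \bar n(0)\lesssim\chi .
\label{nbar}
\end{equation}

To estimate derivatives of $e$, we write $y\in[\beta]$ when
\[
|\partial_t^iD^jy|\lesssim\beta\,\hl^{-i}(\omega^2/\kappa\hl^3)^j
\qquad\text{for } i+2j\le4 .
\]
Such bounds multiply under products. From (\ref{cell}) and (\ref{F}) we get
$\Phi\in[\varphi\alpha]$, $\varphi_t\in[\kappa\varphi\xi^2]$ and
$\varphi_{tt}\in[\kappa\varphi\xi^2/\hl]$. Also
$\omega^2t\in[\hl^3/\xi]$. Hence $R=R(F)\in[\kappa\hl^2\varphi\alpha]$. We
now show that
\begin{equation}
e\in[\hl\varphi\alpha].
\label{e1}
\end{equation}

A barrier for $\mathcal L_i=T_i+H+t-\mu+3u^2$ is $Y=\varphi\gamma W$, with
$W$ from (\ref{W}) and $\gamma=2\Lambda(1+h)/(1+2\Lambda)$. By (\ref{cell})
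and $h>0$, we have $\gamma\asymp1$ and $\gamma=1+O(\Lambda)$, and the
derivatives of $\gamma$ in $\Lambda$ are bounded. Using (\ref{h}),
\begin{align*}
\mathcal L_iY={}&\varphi\gamma(L_i-2\Lambda)W
+\frac{2\Lambda(1+2\Phi^2)}{1+2\Lambda}\,\varphi W\\
&+\{WT_i(\varphi\gamma)-2\omega^2t(\varphi\gamma)_tW_t\}+3(u^2-\Phi^2)Y .
\end{align*}
The second line is $O(\delta)(\kappa\hl+\varphi^2\alpha^2)\varphi w$. Fix a
small constant $\ell_1$ and take $\delta_0\ll\ell_1$. Where
$\ell\le\ell_1$, the first line is
$\varphi\gamma L_iW+O(\Lambda^2\varphi w)\gtrsim\kappa_i\ell\varphi w$, and
$\varphi^2\alpha^2\lesssim\kappa\ell$. Where $\ell>\ell_1$, we have
$\kappa\asymp1$ and $\Lambda\gtrsim\ell_1$. There the second term
dominates, because the first is $O(\delta^3\ell_1^{-2}\varphi w)$ by
(\ref{TF}). In both cases
\begin{equation}
\mathcal L_iY\gtrsim(\kappa_i\hl+\varphi^2\alpha^2)\,\varphi w,\qquad
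0<Y\lesssim\varphi w .
\label{Y}
\end{equation}
The difference $e$ obeys
\begin{equation}
(T+H+t-\mu)e+3\Phi^2e+3\Phi e^2+e^3=-R .
\label{eeq}
\end{equation}
Differentiating it gives the analogue of (\ref{ind}) with $\mathcal L_i$ on
the left. The induction starts from (\ref{e0}). At each stage the right
side is $O(\kappa_i\hl+\varphi^2\alpha^2)\varphi w$, where
$w=\alpha\hl^{1-i}(\omega^2/\kappa\hl^3)^j$. So (\ref{Y}) proves
(\ref{e1}).

\medskip
(iv) We turn to the equation of state. In the radial crossover, (\ref{e0})
gives $u$ only to relative accuracy $\omega$. The second order is gained by
comparing pressures. Let
$p(\lambda)=\av{\rho^2}/2=\int_0^\lambda n\,d\lambda'$ and
\[
\Delta=\tfrac12\int\av{\Phi^4-u^4}=\int p(\Lambda)-\tfrac12\int\av{u^4}.
\]
Since $2\int\av{u^3u_\mu}=\int\av{u\,\mathcal Lu_\mu}=N$, we have
$\Delta'=N_\circ-N$ and $\Delta''=\chi_\circ-\chi$, where
$\chi_\circ=\partial N_\circ/\partial\mu$. The symmetry of $T+H$, with
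(\ref{gp}) and (\ref{res}), gives
$\int\av{uR}=\int\av{u\Phi^3-\Phi u^3}$. Moreover
$\Phi R=-\omega^2\varphi\,\partial_t(t\Lambda\varphi_t)$. We arrive at the
exact identity
\begin{equation}
\Delta=\int G,\qquad
G=\omega^2t\Lambda\av{\varphi_t^2}+\av{eR}-\tfrac12\av{e^3(u+\Phi)} .
\label{G}
\end{equation}
The rule $\partial_\mu\int y=y(0)+\int Dy$ then gives
\begin{equation}
\Delta'=G(0)+\int DG,\qquad \Delta''=(2DG-G_t)(0)+\int D^2G .
\label{dG}
\end{equation}
After at most two differentiations, the last term of $G$ still contains an
undifferentiated factor $e$, to which we apply the second bound in
(\ref{e0}). Using (\ref{e1}) and the bounds preceding it for all other
factors, we obtain
$|D^jG|\lesssim\kappa\hl^3\bar n\,(\omega^2/\kappa\hl^3)^j$ for $j\le2$.
As $\kappa\hl^3\ge\kappa\delta^3=\omega^2\nu$, this implies
\[
|DG|\lesssim\omega^2\bar n,\qquad |D^2G|\lesssim\omega^2\bar n/\nu .
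\]
At $t=0$ we have $\sigma\asymp\omega^2\hl$, $R=-\omega^2F\varphi_t$ and
$R_t=-\omega^2(3F_t\varphi_t+2F\varphi_{tt})$. The same estimates give
$|G|+\hl|G_t|\lesssim\omega^2\hl\bar n$ there. From (\ref{nbar}) and
(\ref{dG}) we conclude that
\begin{equation}
|N_\circ-N|\lesssim\omega^2N,\qquad |\chi_\circ-\chi|\lesssim\omega^2\chi .
\label{eos}
\end{equation}

\medskip
(v) For the effective mass we must compare $S$ with
$S_\circ=mN_\circ/m^*_\circ=\tau N_\circ+\int n_1(\Lambda)$. Both are
exponentially small in a deep lattice, so we measure errors against
$\bar S=\int n_s(\Lambda)$. Dropping $\Theta_t$ in (\ref{S}) gives
Leggett's lower bound \cite{leggett}. The trial phase $\Theta(\Lambda,z)$
of step (i) gives an upper bound. Thus
\begin{equation}
\int X_-\le S\le\int X_++\omega^2\int t\Lambda_t^2\av{u^2\Theta_\lambda^2},
\label{leg}
\end{equation}
where $X_-=\av{u^{-2}}^{-1}$ and $X_+=\av{u^2\Theta_z^2}\ge X_-$. Since
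$u\asymp\Phi$ for $t\le\mu$, the lower bound and (\ref{F}) give
$S\gtrsim\bar S$. We shall estimate the last integral in (\ref{leg}) and
the differences $E_\pm=X_\pm-\tau\av{u^2}-n_1(\Lambda)$.

Take first the outer region $t\ge(\mu-1)_+$, where $\Lambda\lesssim1$.
Equation (\ref{eeq}) can be written
\[
\varphi\,\mathcal A(u/\varphi)=-R-(T+t-\mu+\Lambda)e-(u^2+u\Phi)e .
\]
The right side is $O(\varphi\alpha\delta^3/\ell\xi)$. Here we use
$|R|\lesssim\varphi\alpha\sigma/\hl$, (\ref{e1}) for $Te$, and (\ref{e0})
for the other terms. Since $\int_0^bJ\,dz\lesssim1$, the function
$y=(u/\varphi)^2$ obeys
\[
\osc y+\Lambda\max_z|y-\Lambda|\lesssim\kappa\delta^3\xi .
\]
By the mean value theorem, $X_\pm$ is $n_s/\Lambda$ times a value of $y$,
and $\av{u^2}$ is $n/\Lambda$ times another. By (\ref{cell}),
$n_s\asymp n_s'(0)\Lambda$ and $n_1\lesssim n_s'(0)\Lambda^2$. Hence
$|E_\pm|\lesssim n_s'(0)\kappa\delta^3\xi$. By (\ref{phase}), the integrand
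$\omega^2t\Lambda_t^2\av{u^2\Theta_\lambda^2}$ obeys the same bound with an
extra factor $b^2$. Because
$\bar S\gtrsim n_s'(0)\kappa\mu\min(\mu,1)$, the outer region contributes
$O(b^2\omega^2\bar S)$ in all.

In the inner region $t<\mu-1$, put $\lambda_\pm=f_\pm^2$. The ratio
$x=\rho(\lambda_+)/\rho(\Lambda)$ lies in $[1,2]$, so $x\le3-2/x$.
Averaging this with the weight $n_s/\rho$ and using (\ref{sand}), we get
\[
n_s(\lambda_-)\le X_-\le X_+\le
n_s(\Lambda)+2[n_s(\lambda_+)-n_s(\Lambda)].
\]
As $\tau n'\le n_s'$, it follows that
$|E_\pm|\le3[n_s(\lambda_+)-n_s(\lambda_-)]$. By (\ref{TF}) and
(\ref{sand}), $|\lambda_\pm-\mu+t|\lesssim\omega^2(1+t)$. A given $\lambda$
therefore lies in $[\lambda_-,\lambda_+]$ for a set of $t$ of measure
$O(\omega^2(\mu+1-\lambda)_+)$, and
\[
\int_0^{\mu-1}|E_\pm|\,dt
\lesssim\omega^2\int_0^{\mu+1}(\mu+1-\lambda)\,n_s'\,d\lambda
=\omega^2\int_0^{\mu+1}n_s\,d\lambda\lesssim\omega^2\bar S .
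\]
The last step uses $n_s'\lesssim n_s$ for $\lambda\gtrsim1$. By
(\ref{phase}) and $0\le-\Lambda_t\lesssim1$, the inner part of the last
term in (\ref{leg}) is at most
$-Cb^2\omega^2\int t\,\partial_tn_s(\Lambda)=Cb^2\omega^2\bar S$.

Altogether $S=\tau N+\int n_1(\Lambda)+O(b^2\omega^2\bar S)$. By
(\ref{cons}) and (\ref{nbar}), $\tau N\lesssim\bar S$, so (\ref{eos})
allows us to replace $N$ by $N_\circ$. Hence
$|S_\circ-S|\lesssim\epsilon S$. Together with (\ref{eos}), this proves
(\ref{main}) for $\delta\le\delta_0$.

\medskip
(vi) Let now $\delta\ge\delta_0/4$, so that the two ranges overlap. Then
$\mu\gtrsim\omega^{-2}$ and $v+\delta\lesssim\epsilon\mu$. Since $|V|\le v$,
the function $u$ lies between the cylinder profiles with chemical
potentials $\mu-v$ and $\mu+v$. By (\ref{F}) and (\ref{TF}),
$|\Lambda-(\mu-t)_+|\lesssim\delta\xi^2$, and likewise for these two
profiles. As $\int X_-\le S\le N$, both $N$ and $S$ equal
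$\frac12\mu^2[1+O(\epsilon)]$. Also $\chi\ge\mu-C(v+\delta)$ by
(\ref{chilow}).

For an upper bound on $\chi$, put $q=u_\mu/u$. Then
\[
\chi=2\int\av{u^2q}=2\int\av{u_\mu\mathcal Lu_\mu}
\ge\int\av{4u^4q^2+2\omega^2tu^2q_t^2}.
\]
Let $Q=\zeta(t)\int_{\max(t,\mu+v)}^\infty u^2\,dt'$, where $\zeta$ now
rises linearly from 0 to 1 on $[\mu-v-\delta,\mu-v]$. Integration by parts
gives $\chi=2\int\av{(u^2+Q_t)q+Qq_t}$. By the Schwarz inequality,
\[
\chi\le\int\Big\langle\Big(1+\frac{Q_t}{u^2}\Big)^2
+\frac{2Q^2}{\omega^2tu^2}\Big\rangle .
\]
The first term vanishes for $t>\mu+v$. It is bounded on the ramp, where
$u^2\gtrsim\delta$ and $Q_t\lesssim\delta$, and equals 1 elsewhere. Since
$u$ is nonincreasing in $t$, we have
$Q/u\le\int_{\max(t,\mu+v)}^\infty u\,dt'$. This is $O(\delta^{3/2})$ and
decays on the scale $\delta$ beyond $\mu+v$. On the support of $Q$ we have
$\omega^2t\gtrsim\delta^3$. Therefore $\chi\le\mu+C(v+\delta)$.

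For the model, apply the rule behind (\ref{dG}) to $p(\Lambda)$. When
$\kappa\asymp1$, (\ref{F}) gives $|D\Lambda|\lesssim\omega^2\xi^2/\ell^2$,
$|D^2\Lambda|\lesssim\omega^4\xi^2/\ell^5$ and
$\Lambda_t(0)=-1+O(\omega^2/\mu^2)$. With $0\le n'\le1$ we find
\begin{equation}
N_\circ=p(\Lambda(0))+O(\delta^2),\qquad
\chi_\circ=n(\Lambda(0))+O(\omega^2/\mu).
\label{lda}
\end{equation}
By (\ref{cons}), $n$ and $n_s$ lie between $(\lambda-v)_+$ and $\lambda$.
So $N_\circ$ and $S_\circ$ equal $\frac12\mu^2[1+O(\epsilon)]$, and
$\chi_\circ=\mu[1+O(\epsilon)]$. This completes the proof of (\ref{main}).

\medskip
It remains to compare the velocities at equal atom number. By
(\ref{chilow}) and the estimates just proved,
$\partial\ln N_\circ/\partial\ln\nu\ge1/2$. Matching $N_\circ$ to $N$
therefore changes $\ln\nu$ by $O(|N_\circ/N-1|)$. For $\delta\ge\delta_0/2$
this is $O(\epsilon)$, and $mc_\circ^2=\frac12\mu[1+O(\epsilon)]$ gives the
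claim. For $\delta<\delta_0/2$ it is $O(\omega^2)$, so it is enough to show
that $\nu|\chi_\circ'|\lesssim v\chi$ and $\nu|S_\circ'|\lesssim vS$ when
$\delta\le\delta_0$. We have
\begin{align*}
\chi_\circ'&=(3D^2-3D\partial_t+\partial_t^2)\,p(\Lambda)\big|_{t=0}
+\int D^3p(\Lambda),\\
S_\circ'&=\tau\chi_\circ+n_1(\Lambda(0))+\int n_1'(\Lambda)\,D\Lambda .
\end{align*}
For $j\ge1$, (\ref{F}) gives
$|D^j\Lambda|\lesssim\kappa\delta\xi^2\nu^{-j}$. With (\ref{cell}) and
$\lambda h\lesssim v$, we obtain $|D^jp|\lesssim\bar n\nu^{1-j}$,
$|D\partial_tp|\lesssim\bar n/\nu$ and, at $t=0$,
$|\partial_t^2p|\lesssim v\bar n/\mu$. The bound on $\chi_\circ'$ follows
from (\ref{nbar}). In the same way $\chi_\circ\lesssim\bar n(0)+N/\nu$, so
(\ref{cons}) gives $|S_\circ'|\lesssim n_s(\Lambda(0))+v\bar S/\nu$.
Finally $|\partial_t\ln n_s(\Lambda)|\lesssim v/\mu$ for $t\le\mu/2$, whence
$n_s(\Lambda(0))\lesssim v\bar S/\mu$. This proves the second bound.

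The power of $\hbar\omega_\perp/E_R$ in (\ref{main}) cannot be raised. Fix
$s>0$ and $\mu=1$, and let $\omega\to0$. By (\ref{e0}), the last two terms
of $G$ contribute $O(\delta^5)=O(\omega^{10/3})$ to $\Delta$. Hence
\[
\frac1{\omega^2}\int_\omega^1(N_\circ-N)\,d\mu=\frac{\Delta}{\omega^2}
\;\longrightarrow\;
\int_0^1\lambda(1-\lambda)\av{(\partial_\lambda\varphi)^2}\,d\lambda .
\]
The limit is positive, since a profile $\varphi$ independent of $\lambda$
would force $\varphi=1$ and $V=0$. The largest relative error in $N$ is
thus of order $\omega^2$.

The two earlier approximations are limits of (\ref{model}). At fixed $s$,
write $n=\beta\lambda(1+\beta_1\lambda+\dots)$ and
$n_s/n=\tau+\tau_1\lambda+\dots$. Here $\beta=g/\tilde g$, with $\tilde g$
the renormalized coupling of \cite{kps,kmm}, and $\beta_1>0$ for $s>0$
\cite[Eq.~(45)]{tz}. Replacing $n$ by $\beta\lambda$ and $n_s/n$ by
$\tau+\tau_1\lambda$ in (\ref{model}) gives the factorized model of
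\cite{kmm}. Letting instead $\omega\to0$ at fixed $\mu$ gives, by
(\ref{lda}), the local density result $N=p(\mu)$,
$mc^2=\int_0^\mu n_s\,d\lambda/n(\mu)$. Expanding the latter, we find at
equal atom number
\[
c/c_{\rm fact}=1-\beta_1\mu/3+O(\mu^2).
\]
The error of the factorization therefore persists as $\omega\to0$. The
local density result fails at the other end, where it gives
$c\propto N^{1/4}$ instead of $N^{1/2}$ as $N\to0$. Neither approximation
is uniformly accurate in the density, however weak the trap.

To summarize, the lattice-free cylinder still accounts for the transverse
degrees of freedom when the wavefunction is far from factorized. One
evaluates the nonlinear equation of state and effective mass of the lattice
on the mean field of that cylinder, as in (\ref{model}). The resulting
sound velocity agrees with the 3D value up to a relative error of order
$(\hbar\omega_\perp/E_R)^2$, uniformly in density and lattice depth. We
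have not evaluated the constant $C$. The statement concerns GP theory, and
does not address the quantum fluctuations that eventually destroy coherence
in very deep lattices.

\end{document}
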